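\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}\def\H{\mathbb H}
\def\E{\mathbb E}\def\W{\mathbb W}
\def\PP{\mathscr P_2}\def\EE{\mathscr E}\def\D{\mathscr D}\def\C{\mathscr C}
\def\<{\langle}\def\>{\rangle}\def\d{{\rm d}}\def\e{{\rm e}}\def\i{{\rm i}}
\def\tr{{\rm tr}\,}\def\supp{{\rm supp}\,}
\allowdisplaybreaks

\title{\bf Spectrum and Domain of Ornstein--Uhlenbeck Type Dirichlet Forms on Wasserstein Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_Q$ be the image on the Wasserstein space $\PP$ over $\R^d$ of the Gaussian measure with covariance $Q^{-1}$ on an $L^2$-tangent space. Ren and Wang proved that the associated Ornstein--Uhlenbeck (OU) type Dirichlet form has discrete spectrum and satisfies a log-Sobolev inequality, and they asked whether $C_b^1(\PP)$ is a core. For every $Q$, we show that their constant is optimal and give a heat trace bound with its equality cases. For any prescribed eigenvalues of $Q$ and a generic eigenbasis, $C_b^1(\PP)$ is a core and the form is isomorphic to the linear OU form, so that the spectrum, the heat kernel and the diffusion are explicit. For $Q=(1-\Delta)^s$ on the $d$-torus with $s>d+5$, the Gaussian field is determined by its occupation measure up to an isometry. This model is also exactly solvable, but the closure of $C_b^1(\PP)$ has infinite codimension. Each answer to the core question occurs on a dense set of covariances.
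\end{abstract}

\section{Introduction}

The eigenvalues and the heat kernel of the Ornstein--Uhlenbeck process on a Hilbert space are given by closed formulas. For its counterpart on the Wasserstein space, the known information consists of one-sided estimates. We decide when these estimates are attained, and we solve the model exactly for two large classes of parameters.

For $d\ge1$, denote by $\PP$ the set of probability measures $\mu$ on $\R^d$ with $\mu(|\cdot|^2)<\infty$. It carries the metric $\W_2$, where
$$\W_p(\mu,\nu):=\inf\big\{(\E|\xi-\xi'|^p)^{1/p}:\ \xi\sim\mu,\ \xi'\sim\nu\big\},\qquad p=1,2.$$
Fix an absolutely continuous $\mu_0\in\PP$, and put
$$\H:=L^2(\R^d\to\R^d,\mu_0),\qquad \Psi:\H\to\PP,\quad \Psi(h):=\mu_0\circ h^{-1}.$$
Let $Q$ be a self-adjoint operator on $\H$ with orthonormal eigenbasis $(e_n)_{n\ge1}$ and eigenvalues
\begin{equation}\label{q}
0<q_1\le q_2\le\cdots,\qquad \sum_{n\ge1}q_n^{-1}<\infty.
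\end{equation}
We write $G_Q$ for the centred Gaussian measure with covariance $Q^{-1}$, and $N_Q:=G_Q\circ\Psi^{-1}$.

Diffusions governed by the Wasserstein gradient have been constructed from entropic and Dirichlet--Ferguson measures in \cite{vRS,DS,St}. Ren and Wang \cite{RW} used $N_Q$ as reference measure, and studied the image $\EE$ under $\Psi$ of the OU Dirichlet form on $\H$. Their main result \cite[Theorem 3.2]{RW} gives the log-Sobolev inequality with constant $2/q_1$, discreteness of the spectrum, and compactness and hypercontractivity of the semigroup. In \cite[Remark 3.1]{RW} they asked whether $\EE$ equals the closure $\EE^0$ of its restriction to $C_b^1(\PP)$. They also explained why the process should not, in general, be the image of the linear OU process.

Ren, Wang and Wittmann \cite{RWW} then proved that $\EE^0$ is quasi-regular, hence associated with a diffusion, and that its heat kernel satisfies
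\begin{equation}\label{old}
\iint p_t^0(\mu,\nu)^2N_Q(\d\mu)N_Q(\d\nu)\le\prod_{n\ge1}\Big(1+\frac{2\e^{-2q_nt}}{(2q_nt)\wedge1}\Big).
\end{equation}
Gibbs type perturbations are treated in \cite{RRWW}. Grothaus and Wittmann \cite{GW} insert $Q^{-1}$ into the square field and compute the resulting generator on test functions; for the two corresponding domains they record the inclusion. The measures $N_Q$ also appear in the work of Pinzi and Savar\'e \cite{PS} on the Monge problem, and the density of cylindrical functions in the metric Sobolev space over $\PP$ is due to Fornasier, Savar\'e and Sodini \cite{FSS}. As far as we know, these works neither compute the spectrum of $\EE$ or $\EE^0$ nor settle whether $\EE=\EE^0$.

Both problems depend on how much of a random map $h$ can be read from its occupation measure $\Psi(h)$; see \cite{GH} for background on such measures. A linear Brownian path is not determined by its local times \cite{WY}, while a positive recovery result for Brownian motion in dimension at least three is proved in \cite{PPPY}.

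\medskip
In this paper we sharpen \cite[Theorem 3.2]{RW} and \eqref{old} as follows.
\begin{enumerate}
\item[(1)] For every $Q$, the best log-Sobolev constant of both $\EE$ and $\EE^0$ equals $2/q_1$, and their semigroups satisfy
$$\tr P_t^0\le\tr P_t\le\prod_{n\ge1}(1-\e^{-q_nt})^{-1}.$$
The two cases of equality are characterized (Theorem \ref{T1}).
\item[(2)] For every sequence \eqref{q} and a generic eigenbasis, $\EE=\EE^0$ and this form is isomorphic to the OU form on $\H$. The eigenvalues are exactly the sums $\sum_nk_nq_n$, the heat kernel is Mehler's kernel, the Bakry--\'Emery gradient estimate holds, and the diffusion of \cite{RWW} is the image of the linear process (Theorem \ref{T2}).
\item[(3)] For a class of Fourier multipliers on the torus which contains $(1-\Delta)^s$, $s>d+5$, the measure $\Psi(h)$ determines $h$ up to an isometry. This yields exact formulas for the heat kernel and heat trace of $\EE$, and shows that $\EE\ne\EE^0$ (Theorem \ref{T3}).
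\end{enumerate}
Thus the question of Ren and Wang has a negative answer in general and a positive answer generically, in every dimension. Item (1) follows from classical arguments, and the main work lies in (2) and (3). We do not classify all $Q$ for which $\EE=\EE^0$.

\medskip
Section 2 collects the definitions and the known facts that we use. Section 3 contains the estimates for general $Q$, together with a condition under which the model is solvable. This condition is verified for generic eigenbases in Section 4, and for Fourier multipliers in Section 5.

\section{Two Dirichlet forms on Wasserstein space}

We write $\<\cdot,\cdot\>$ and $\|\cdot\|$ for the inner product and norm of $\H$, and $x\cdot y$ for the inner product of $\R^d$. The class $C_b^1$ consists of bounded functions with bounded continuous derivative.

\subsection{Gaussian analysis on the tangent space}

The facts in this subsection can be found in \cite{Bog,DZ}. The form
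$$\tilde\EE(u,w):=\int_\H\<\nabla u,\nabla w\>\,\d G_Q$$
on smooth bounded functions of finitely many coordinates $\<h,e_n\>$ is closable. The domain $\D(\tilde\EE)$ of its closure contains $C_b^1(\H)$ and all polynomials in continuous linear functionals. We equip it with the norm $(\tilde\EE(u,u)+G_Q(u^2))^{1/2}$. Let $\tilde L$ be the generator and $\tilde P_t$ the semigroup. The associated process solves
\begin{equation}\label{OU}
\d X_t=-QX_t\,\d t+\sqrt2\,\d W_t,
\end{equation}
where $W_t$ is a cylindrical Brownian motion on $\H$.

Let $H_k$ be the Hermite polynomials for the standard Gaussian measure. As $(k_n)$ runs over the finitely supported sequences of non-negative integers, the functions
\begin{equation}\label{Her}
h\mapsto\prod_nH_{k_n}\big(\sqrt{q_n}\<h,e_n\>\big)
\end{equation}
form an orthogonal basis of eigenfunctions of $-\tilde L$, with eigenvalues $\sum_nk_nq_n$. Hence
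$$\tr\tilde P_t=Z_Q(t):=\prod_{n\ge1}(1-\e^{-q_nt})^{-1}<\infty,\qquad t>0.$$
With $r_n=\e^{-q_nt}$, $a_n=\<h,e_n\>$ and $b_n=\<h',e_n\>$, the kernel of $\tilde P_t$ with respect to $G_Q$ is
\begin{equation}\label{Meh}
\tilde p_t(h,h')=\prod_{n\ge1}\frac1{\sqrt{1-r_n^2}}\exp\Big[\frac{q_n\{2r_na_nb_n-r_n^2(a_n^2+b_n^2)\}}{2(1-r_n^2)}\Big].
\end{equation}
Moreover,
\begin{equation}\label{BE}
\|\nabla\tilde P_tu\|\le\e^{-q_1t}\tilde P_t\|\nabla u\|,\qquad u\in\D(\tilde\EE).
\end{equation}

\subsection{Image form and minimal form}

For $\mu\in\PP$ let $T_\mu:=L^2(\R^d\to\R^d,\mu)$. The intrinsic derivative $Df(\mu)\in T_\mu$ of a continuous function $f$ is determined by
$$\<Df(\mu),\phi\>_{T_\mu}=\lim_{\varepsilon\downarrow0}\frac{f(\mu\circ(id+\varepsilon\phi)^{-1})-f(\mu)}\varepsilon,\qquad\phi\in T_\mu.$$
We have $f\in C_b^1(\PP)$ when $f$ is bounded and $Df(\mu)(x)$ has a bounded, jointly continuous version. In that case, by the proof of \cite[Theorem 3.2]{RW}, $f\circ\Psi\in C_b^1(\H)$ and
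\begin{equation}\label{chain}
\nabla(f\circ\Psi)(h)=Df(\Psi(h))\circ h.
\end{equation}
Let $\C\subset C_b^1(\PP)$ be the class of cylindrical functions
$$f(\mu)=F(\mu(\psi_1),\dots,\mu(\psi_l)),\qquad l\ge1,\ F\in C_b^1(\R^l),\ \psi_i\in C_b^1(\R^d),$$
for which $Df(\mu)=\sum_i\partial_iF(\mu(\psi_1),\dots,\mu(\psi_l))\nabla\psi_i$. This class is stable under composition with $C^1$ functions of several variables.

The form of \cite{RW} is
$$\D(\EE):=\{f\in L^2(N_Q):f\circ\Psi\in\D(\tilde\EE)\},\qquad\EE(f,g):=\tilde\EE(f\circ\Psi,g\circ\Psi).$$
By \cite[Theorem 3.2]{RW}, it is a Dirichlet form, $\EE(f,g)=\int\<Df(\mu),Dg(\mu)\>_{T_\mu}N_Q(\d\mu)$ for $f,g\in C_b^1(\PP)$, and
\begin{equation}\label{LS}
N_Q(f^2\log f^2)\le c\,\EE(f,f),\qquad f\in\D(\EE),\ N_Q(f^2)=1,
\end{equation}
holds with $c=2/q_1$. Let $\EE^0$ be the closure of $(\EE,C_b^1(\PP))$. The generators and semigroups of the two forms are denoted by $L,P_t$ and $L^0,P_t^0$.

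For $h\in\H$, the space $\H_h:=\{\phi\circ h:\phi\in T_{\Psi(h)}\}$ is an isometric image of $T_{\Psi(h)}$, hence closed in $\H$. Convergence in $\D(\tilde\EE)$ implies a.e.\ convergence of the gradients along a subsequence. So \eqref{chain} gives
\begin{equation}\label{obs}
f\in\D(\EE^0)\quad\Longrightarrow\quad\nabla(f\circ\Psi)(h)\in\H_h\ \text{ for }G_Q\text{-a.e. }h.
\end{equation}

\section{Optimal constants and heat trace}

\subsection{General covariance}

Let $\lambda_k^0,\lambda_k,\tilde\lambda_k$ $(k\ge0)$ be the eigenvalues of $-L^0,-L,-\tilde L$, listed increasingly with multiplicity.

\begin{thm}\label{T1} Let $Q$ satisfy \eqref{q}.
\begin{enumerate}
\item[$(1)$] If the inequality \eqref{LS} holds for all normalized $f\in\C$, then $c\ge2/q_1$. So $2/q_1$ is the optimal log-Sobolev constant of both $\EE$ and $\EE^0$.
\item[$(2)$] We have $\lambda_k^0\ge\lambda_k\ge\tilde\lambda_k$ for all $k$, and
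\begin{equation}\label{tr}
\tr P_t^0\le\tr P_t\le Z_Q(t),\qquad t>0.
\end{equation}
In particular, $P_t^0$ and $P_t$ have kernels $p_t^0$ and $p_t$ with respect to $N_Q$, and
$$\|p_t^0\|_{L^2(N_Q\otimes N_Q)}^2\le\|p_t\|_{L^2(N_Q\otimes N_Q)}^2\le Z_Q(2t).$$
\item[$(3)$] Fix $t>0$. The first inequality in \eqref{tr} is an equality if and only if $\EE^0=\EE$. The second is an equality if and only if $\Psi$ is injective on a Borel set of full $G_Q$-measure.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For $R>0$ let $\chi_R(x):=R(1-\e^{-|x|^2/R})$. Then $|\nabla\chi_R|^2\le4\chi_R$, and $\chi_R(x)\uparrow|x|^2$ as $R\uparrow\infty$. So $\rho_R(\mu):=(1+\mu(\chi_R))^{1/2}$ belongs to $\C$ and satisfies
$$\|D\rho_R(\mu)\|_{T_\mu}\le1,\qquad N_Q(\rho_R)\le m:=(1+\tr Q^{-1})^{1/2}.$$
Herbst's argument \cite[Section 5.4]{BGL}, which uses \eqref{LS} only for multiples of $\e^{\theta\rho_R/2}$, gives $N_Q(\e^{\theta\rho_R})\le\e^{\theta m+c\theta^2/4}$ for $\theta>0$. Since $\rho_R(\Psi(h))\uparrow(1+\|h\|^2)^{1/2}\ge\<h,e_1\>$, we obtain
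$$\e^{\theta^2/(2q_1)}=\int_\H\e^{\theta\<h,e_1\>}G_Q(\d h)\le\e^{\theta m+c\theta^2/4}.$$
Letting $\theta\to\infty$ yields $c\ge2/q_1$.

(2) The map $f\mapsto f\circ\Psi$ preserves the $L^2$-norm and the energy. It identifies $\D(\EE^0)\subset\D(\EE)$ with closed subspaces of $\D(\tilde\EE)$. The min-max principle gives the comparison of eigenvalues, and \eqref{tr} follows. The kernel estimate is \eqref{tr} at time $2t$.

(3) Equality of two traces forces equality of all corresponding eigenvalues. We claim that closed subspaces $\mathscr V_1\subset\mathscr V_2$ of $\D(\tilde\EE)$ coincide if the restrictions of $\tilde\EE$ to them have the same eigenvalues. Let $(u_k)$ be an orthonormal eigenbasis for $\mathscr V_1$, in increasing order. Suppose that $u_j$, $j<k$, are eigenfunctions for $\mathscr V_2$. Then $u_k$ minimizes the Rayleigh quotient on their orthogonal complement in $\mathscr V_2$, so it is an eigenfunction for $\mathscr V_2$ as well. By induction, the $u_k$ account for all eigenvalues of $\mathscr V_2$ with multiplicity. Hence they span a dense subspace of $\mathscr V_2$, and the claim follows.

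This proves the first assertion. It also shows that $\tr P_t=Z_Q(t)$ if and only if every element of $\D(\tilde\EE)$ is a.e.\ a Borel function of $\Psi$. Applied to the coordinates $\<\cdot,e_n\>$, this property makes $\Psi$ injective on a set of full measure. Conversely, if $\Psi$ is injective on such a Borel set, its inverse is Borel by the Lusin--Souslin theorem, and the property holds.
\end{proof}

\noindent{\bf Remark 3.1.} Since $1-\e^{-a}>\frac12(a\wedge1)$ for $a>0$, each factor of $Z_Q(2t)$ is strictly smaller than the corresponding factor in \eqref{old}. By Theorem \ref{T2} below, $Z_Q(2t)$ is the best possible bound in terms of $(q_n)$. Next, the entropy decay and hypercontractivity estimates of \cite[Theorem 3.2(3)]{RW} are each equivalent to \eqref{LS}, see \cite[Section 5.2]{BGL}. So the exponent $2q_1$ in them cannot be increased for any $Q$.

\subsection{Exact formulas}

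Write $G_Q(\,\cdot\,|\Psi)$ for the conditional expectation given $\Psi$, and consider the following condition.
\begin{enumerate}
\item[$(S)$] There is a strongly compact group $K$ of orthogonal operators on $\H$, commuting with $Q$ and with Haar probability $\d U$, such that
$$G_Q(u|\Psi)=\int_Ku\circ U\,\d U,\qquad u\in L^2(G_Q).$$
\end{enumerate}
It says that the functions of $\Psi$ are exactly the $K$-invariant functions, up to null sets. Under $(S)$, $\|\nabla(f\circ\Psi)\|$ is $K$-invariant for $f\in\D(\EE)$, so it equals $|Df|\circ\Psi$ for some function $|Df|$ on $\PP$. By \eqref{chain}, $|Df|(\mu)=\|Df(\mu)\|_{T_\mu}$ when $f\in C_b^1(\PP)$.

\begin{prp}\label{P} Assume $(S)$.
\begin{enumerate}
\item[$(1)$] $(P_tf)\circ\Psi=\tilde P_t(f\circ\Psi)$ and $\D(L)=\{f:f\circ\Psi\in\D(\tilde L)\}$. If $X_t$ is the stationary solution of \eqref{OU}, then $\Psi(X_t)$ is a Markov process with semigroup $P_t$.
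\item[$(2)$] For $t>0$ and $G_Q\otimes G_Q$-a.e.\ $(h,h')$,
$$p_t(\Psi(h),\Psi(h'))=\int_K\tilde p_t(h,Uh')\,\d U,\qquad\tr P_t=\int_K\frac{\d U}{\det(I-\e^{-tQ}U)}.$$
\item[$(3)$] $|DP_tf|\le\e^{-q_1t}P_t|Df|$ for $f\in\D(\EE)$ and $t\ge0$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) Each $U\in K$ preserves $G_Q$, and composition with $U$ commutes with $\tilde P_t$. By $(S)$, the projection $G_Q(\,\cdot\,|\Psi)$ commutes with $\tilde P_t$. So its range reduces $\tilde L$, and the part of $\tilde L$ in this range is the generator of the restricted form, which is $\EE$. This gives the first two assertions. The last one follows from
$$\E\big[f(\Psi(X_{r+t}))\,\big|\,X_{r'},r'\le r\big]=\tilde P_t(f\circ\Psi)(X_r)=(P_tf)(\Psi(X_r)).$$

(2) Since $f\circ\Psi$ is $K$-invariant, we may replace $\tilde p_t(h,h')$ by $\int_K\tilde p_t(h,Uh')\d U$ in the formula for $\tilde P_t(f\circ\Psi)(h)$. The averaged kernel is $K$-invariant in each variable, which proves the first identity.

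The second is Molien's formula. Indeed, $\tr P_t$ is the trace of $u\mapsto\tilde P_tG_Q(u|\Psi)$, hence the average over $K$ of the trace of $u\mapsto\tilde P_t(u\circ U)$. Diagonalize $U$ and $Q$ simultaneously over $\mathbb C$, and let $z_n$ be the eigenvalues of $U$. The Wick monomials in the corresponding coordinates are eigenfunctions of the last operator, with eigenvalues $\prod_n(z_n\e^{-q_nt})^{k_n}$. These sum to $\prod_n(1-z_n\e^{-q_nt})^{-1}$.

(3) Combine (1) with \eqref{BE}.
\end{proof}

\section{Generic eigenbases}

Fix a sequence $(q_n)$ satisfying \eqref{q}. Let $\mathscr B\subset\H^{\mathbb N}$ be the set of complete orthonormal systems $\mathbf e=(e_n)$, with the product topology. Orthonormality is a closed condition, and Parseval's identity on a countable dense set is a $G_\delta$ condition. Hence $\mathscr B$ is a Polish space. For $\mathbf e\in\mathscr B$, define $Q_{\mathbf e}$ by $Q_{\mathbf e}e_n=q_ne_n$.

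\begin{thm}\label{T2} There is a dense $G_\delta$ set $\mathscr B_0\subset\mathscr B$ such that the following assertions hold for $Q=Q_{\mathbf e}$, $\mathbf e\in\mathscr B_0$.
\begin{enumerate}
\item[$(1)$] $\{f\circ\Psi:f\in\C\}$ is dense in $\D(\tilde\EE)$. Consequently, $\EE^0=\EE$, the map $\Psi$ is injective on a Borel set of full measure, and $f\mapsto f\circ\Psi$ is a unitary operator from $L^2(N_Q)$ onto $L^2(G_Q)$ which carries $\EE$ to $\tilde\EE$.
\item[$(2)$] The eigenvalues of $-L=-L^0$, with multiplicity, are the sums $\sum_nk_nq_n$, and the eigenfunctions are given by \eqref{Her} with $h=\Psi^{-1}(\mu)$. In particular, the spectral gap is $q_1$, and both inequalities in \eqref{tr} are equalities.
\item[$(3)$] Condition $(S)$ holds with $K=\{I\}$. Thus $p_t(\Psi(h),\Psi(h'))=\tilde p_t(h,h')$ a.e., the estimate $|DP_tf|\le\e^{-q_1t}P_t|Df|$ holds, and the diffusion of \cite{RWW} started from $N_Q$ has the law of $(\Psi(X_t))_{t\ge0}$ for the stationary solution $X_t$ of \eqref{OU}.
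\end{enumerate}
\end{thm}

We begin with a finite-dimensional version of (1). Call a Borel partition $A_1,\dots,A_m$ of $\R^d$ \emph{separating} if the $2^m$ numbers $\sum_{i\in I}\mu_0(A_i)$, $I\subset\{1,\dots,m\}$, are distinct. Atoms are labelled by their distinct masses in \cite{DS}; distinct subset sums allow us to keep the labels when atoms collide. Step (b) below is a McShane type approximation in the spirit of \cite{FSS}.

\begin{lem}\label{L1} Let $V\subset\H$ be the space of maps which are constant on each set of a separating partition, let $\gamma$ be a non-degenerate Gaussian measure on $V$, and let $v\in V$. Then
$$\inf_{f\in\C}\int_V\Big(|f(\Psi(h))-\<h,v\>|^2+\|\nabla(f\circ\Psi)(h)-v\|^2\Big)\gamma(\d h)=0.$$
\end{lem}

\begin{proof}
(a) We first find a constant $C$ such that
\begin{equation}\label{bil}
\|h-h'\|\le C\,\W_1(\Psi(h),\Psi(h')),\qquad h,h'\in V.
\end{equation}
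Let $a_i:=\mu_0(A_i)$, let $g>0$ be the least distance between two of the subset sums, and put $\alpha:=g/(2m^2)$. Write $h=\sum_ix_i1_{A_i}$ and $h'=\sum_ix_i'1_{A_i}$. There is a non-negative matrix $(\pi_{ij})$, with row sums and column sums $(a_i)$, such that
$$w:=\W_1(\Psi(h),\Psi(h'))=\sum_{i,j}\pi_{ij}|x_i-x_j'|.$$
Form a bipartite graph by joining row $i$ to column $j$ when $\pi_{ij}\ge\alpha$. If a connected component consists of the rows $I$ and the columns $J$, then
$$\Big|\sum_{i\in I}a_i-\sum_{j\in J}a_j\Big|=\Big|\sum_{i\in I,j\notin J}\pi_{ij}-\sum_{i\notin I,j\in J}\pi_{ij}\Big|\le m^2\alpha<g,$$
so $I=J$. Therefore row $i$ and column $i$ are joined by a path with fewer than $2m$ edges. Every edge $(k,l)$ satisfies $|x_k-x_l'|\le w/\alpha$. Hence $|x_i-x_i'|\le2mw/\alpha$, which proves \eqref{bil}.

(b) Let $c:=C\|v\|$. Let $\mathscr S$ be the closure, under locally uniform convergence on $V$, of the set of $c$-Lipschitz functions of the form $f\circ\Psi|_V$ with $f\in\C$. It is stable under change of sign and addition of constants. It is also stable under maxima, because $t^{-1}\log(\e^{tu_1}+\e^{tu_2})$ is $c$-Lipschitz if $u_1,u_2$ are, and tends uniformly to $u_1\vee u_2$ as $t\to\infty$. Thus $\mathscr S$ contains every finite-valued supremum or infimum of countably many of its elements.

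By Kantorovich--Rubinstein duality, there are $1$-Lipschitz functions $\psi_k\in C_b^1(\R^d)$ such that
$$\W_1(\Psi(h),\Psi(h'))=\sup_{k\ge1}\big\{\Psi(h)(\psi_k)-\Psi(h')(\psi_k)\big\},\qquad h,h'\in V.$$
Each map $h\mapsto\Psi(h)(\psi_k)$ is $1$-Lipschitz, so $c\,\W_1(\Psi(\cdot),\Psi(h'))\in\mathscr S$. For a dense sequence $(h^l)$ in $V$, \eqref{bil} yields
$$\<h,v\>=\inf_{l\ge1}\big\{\<h^l,v\>+c\,\W_1(\Psi(h),\Psi(h^l))\big\},\qquad h\in V.$$
Hence $\<\cdot,v\>\in\mathscr S$.

(c) By (b), there are $f_n\in\C$ such that $f_n\circ\Psi|_V$ is $c$-Lipschitz and converges pointwise to $\<\cdot,v\>$. This sequence converges in $L^2(\gamma)$ and is bounded in $W^{1,2}(\gamma)$, so it converges weakly in $W^{1,2}(\gamma)$. By Mazur's lemma, suitable convex combinations converge strongly. Finally, \eqref{chain} shows that $\nabla(f\circ\Psi)(h)\in V$ for $h\in V$, so this vector is also the gradient of $f\circ\Psi|_V$.
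\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Let $(\xi_n)$ be independent standard Gaussian variables. Then $X_{\mathbf e}:=\sum_nq_n^{-1/2}\xi_ne_n$ has law $G_{Q_{\mathbf e}}$. For $v\in\H$ and $f\in\C$ put
$$\delta(\mathbf e,v,f)^2:=\E\Big[|f(\Psi(X_{\mathbf e}))-\<X_{\mathbf e},v\>|^2+\|\nabla(f\circ\Psi)(X_{\mathbf e})-v\|^2\Big].$$
We have $\E\|X_{\mathbf e}-X_{\mathbf e'}\|^2=\sum_nq_n^{-1}\|e_n-e_n'\|^2$, so $\delta$ is continuous in $\mathbf e$. Hence
$$\mathscr O(v,\varepsilon):=\Big\{\mathbf e\in\mathscr B:\inf_{f\in\C}\delta(\mathbf e,v,f)<\varepsilon\Big\}$$
is open. Moreover,
\begin{equation}\label{vv}
|\delta(\mathbf e,v,f)-\delta(\mathbf e,v',f)|\le(1+q_1^{-1})^{1/2}\|v-v'\|.
\end{equation}

(b) We show that $\mathscr O(v,\varepsilon)$ is dense. Fix $\mathbf e^*\in\mathscr B$ and $n_0\ge1$, and approximate $v,e_1^*,\dots,e_{n_0}^*$ by step functions on a common finite partition. The mass vectors of non-separating partitions lie in finitely many hyperplanes through the origin. As $\mu_0$ has no atoms, we can make the partition separating by changing it on a set of arbitrarily small measure. Let $V$ be its space of step functions, and let $n_1:=\dim V$. After Gram--Schmidt orthonormalization, we obtain $v'\in V$ and an orthonormal basis $e_1,\dots,e_{n_1}$ of $V$ such that
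$$(1+q_1^{-1})^{1/2}\|v-v'\|<\varepsilon/2$$
and $\max_{n\le n_0}\|e_n-e_n^*\|$ is as small as we wish. Put $X_V:=\sum_{n\le n_1}q_n^{-1/2}\xi_ne_n$. Lemma \ref{L1} provides $f\in\C$ with
\begin{equation}\label{fin}
\E\Big[|f(\Psi(X_V))-\<X_V,v'\>|^2+\|\nabla(f\circ\Psi)(X_V)-v'\|^2\Big]<\varepsilon^2/4.
\end{equation}

The remaining eigenvalues are prescribed, so we cannot make $X_{\mathbf e}-X_V$ small in $\H$. We make it small in measure instead. For $M>n_1$ choose a Borel set $B_M$ with $0<\mu_0(B_M)<1/M$. The elements of $V^\perp$ vanishing outside $B_M$ form an infinite-dimensional space. Choose orthonormal vectors $e_{n_1+1},\dots,e_M$ in it, and complete $e_1,\dots,e_M$ to some $\mathbf e^M\in\mathscr B$. Then $\<X_{\mathbf e^M},v'\>=\<X_V,v'\>$, and
$$\E\,\mu_0\big(1\wedge|X_{\mathbf e^M}-X_V|^2\big)\le\frac1M+\sum_{n>M}q_n^{-1}\longrightarrow0.$$
Since $f\in\C$, the maps $f\circ\Psi:\H\to\R$ and $\nabla(f\circ\Psi):\H\to\H$ are bounded, and they remain continuous when their domain carries the topology of convergence in $\mu_0$-measure. So $\delta(\mathbf e^M,v',f)^2$ converges to the left side of \eqref{fin}. By \eqref{vv}, $\mathbf e^M\in\mathscr O(v,\varepsilon)$ for large $M$. This proves the density.

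(c) Let $(v_j)$ be dense in $\H$, and put $\mathscr B_0:=\bigcap_{j,l\ge1}\mathscr O(v_j,1/l)$. By Baire's theorem, $\mathscr B_0$ is a dense $G_\delta$ set. Let $\mathbf e\in\mathscr B_0$. By \eqref{vv}, for each $n$ there are $f_{n,k}\in\C$ with $f_{n,k}\circ\Psi\to\<\cdot,e_n\>$ in $\D(\tilde\EE)$ as $k\to\infty$. For $F\in C_b^1(\R^l)$, the chain rule and dominated convergence give
$$F(f_{1,k},\dots,f_{l,k})\circ\Psi\longrightarrow F(\<\cdot,e_1\>,\dots,\<\cdot,e_l\>)\quad\text{in }\D(\tilde\EE).$$
The limits are dense in $\D(\tilde\EE)$. So $f\mapsto f\circ\Psi$ maps $\D(\EE^0)$ onto $\D(\tilde\EE)$, and (1) follows, the injectivity of $\Psi$ being given by Theorem \ref{T1}(3). Assertions (2) and (3) follow from (1), \eqref{Her} and Proposition \ref{P}.
\end{proof}

\section{Fourier multipliers on the torus}

Now let $\mu_0$ be the Lebesgue measure on $[0,1)^d$, which we identify with $\T^d=\R^d/\Z^d$. Put $\hat h(k):=\int_{\T^d}h(x)\e^{-2\pi\i k\cdot x}\d x$. We make the following assumption.
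\begin{enumerate}
\item[$(A)$] $\widehat{Qh}(k)=a(k)\hat h(k)$, where $a:\Z^d\to(0,\infty)$ is invariant under permutations and sign changes of the coordinates, and
$$\lim_{|k|\to\infty}\frac{a(k)}{|2\pi k|^{2s}}=\kappa\in(0,\infty)\quad\text{for some }s>d+5.$$
\end{enumerate}
The basic example is $Q=(1-\Delta)^s$, for which \eqref{OU} is a fractional stochastic heat equation. The isometries of $\T^d$ are the maps $\tau(x)=Ox+x_0$, with $O$ a signed permutation matrix. Let $K$ be the compact group of the operators $U_\tau h:=h\circ\tau$. They commute with $Q$ and satisfy $\Psi\circ U_\tau=\Psi$.

\begin{thm}\label{T3} Assume $(A)$.
\begin{enumerate}
\item[$(1)$] Let $X$ and $\bar X$ be defined on one probability space, both with law $G_Q$, such that $\Psi(X)=\Psi(\bar X)$ a.s. Then a.s.\ there is an isometry $\tau$ of $\T^d$ with $X=\bar X\circ\tau$.
\item[$(2)$] Condition $(S)$ holds for the group $K$. So all conclusions of Proposition \ref{P} hold.
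\item[$(3)$] $\D(\EE^0)$ has infinite codimension in $\D(\EE)$, and $\tr P_t^0<\tr P_t<Z_Q(t)$ for all $t>0$.
\end{enumerate}
\end{thm}

The idea is that the high-frequency fluctuations of $\Psi(X)$ reveal the sizes of the derivatives of $X$ on each fibre. This is comparable to the recovery of the local strength of a random potential from one realization of its scattering data in \cite{LPS}.

Let $\|h\|_*:=\sum_k(1+|k|)^5|\hat h(k)|$. Since $\E|\hat X(k)|\le C(1+|k|)^{-s}$ for $X\sim G_Q$, we have $\|X\|_*<\infty$ a.s. Throughout, we consider only maps $h$ with $\|h\|_*<\infty$. They are of class $C^5$, and their Fourier series converge in $C^5$. Let $\partial h$ be the Jacobian matrix, and let $O_h\subset\R^d$ be the set of regular values of $h$, including the points outside its range. This set is open, and it is dense by Sard's theorem.

For $\eta\in\R^d\setminus\{0\}$ and $p\ge0$, define a Radon measure $\nu_{p,\eta}^h$ on $O_h$ by
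$$\nu^h_{p,\eta}(\varphi):=\int_{\T^d}\varphi(h(x))\,|\nabla(\eta\cdot h)(x)|^{-p}\,\d x,\qquad\varphi\in C_c(O_h).$$
Thus $\nu_{0,\eta}^h$ is the restriction of $\Psi(h)$ to $O_h$. The next lemma extracts $\nu^h_{2p+2s,\eta}$ from $\nu^h_{p,\eta}$.

\begin{lem}\label{L2} Assume $(A)$, and fix $p\ge0$, $\eta\ne0$ and $\varphi\in C_c^\infty(\R^d)$. On the set $A_\varphi:=\{h:\supp\varphi\subset O_h\}$ define
$$F_\lambda(h):=\lambda^{s-1}\int\varphi(y)\cos(\lambda\eta\cdot y)\,\nu^h_{p,\eta}(\d y),\qquad\lambda\in\mathbb N.$$
Then, for every bounded measurable function $\psi$ vanishing outside $A_\varphi$,
$$\lim_{\lambda\to\infty}\int\psi\,\e^{\i F_\lambda}\,\d G_Q=\int\psi(h)\exp\Big[-\frac{(1+p)^2|\eta|^2}{4\kappa}\,\nu^h_{2p+2s,\eta}(\varphi^2)\Big]G_Q(\d h).$$
\end{lem}

\begin{proof}
For $\delta>0$, let $A^\delta$ be the set of maps $h$ such that $|\nabla(\eta\cdot h)(x)|>\delta$ whenever $h(x)\in\supp\varphi$. By compactness, $A^\delta$ is open for the $C^1$-norm and $A_\varphi\subset\bigcup_{\delta>0}A^\delta$. So we may assume that $\psi$ vanishes outside $A^\delta$ for a fixed $\delta$. Choose a smooth function $\theta$ on $\R^d$, bounded together with each of its derivatives, with $\theta(\zeta)=|\zeta|^{-p}$ for $|\zeta|\ge\delta$. Put
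$$\Phi_\lambda(y,\zeta):=\varphi(y)\theta(\zeta)\cos(\lambda\eta\cdot y).$$
The formula $F_\lambda(h)=\lambda^{s-1}\int_{\T^d}\Phi_\lambda(h,\nabla(\eta\cdot h))\d x$ holds on $A_\varphi\cap A^\delta$, and we use it to redefine $F_\lambda$ for all $h$.

(a) \emph{Linearization.} Since $s>d+1$, we can fix $\beta$ with $\frac{s+1}{2s-d}<\beta<1$. Let $R:=\lambda^\beta$. Split $X\sim G_Q$ as $X=Y+Z$, where $Y$ contains the Fourier modes $|k|\le R$. Then $Y$ and $Z$ are independent. Put $S:=\eta\cdot Y$. Taylor's formula at $(Y,\nabla S)$, followed by an integration by parts in the term containing $\nabla(\eta\cdot Z)$, gives
\begin{equation}\label{Tay}
F_\lambda(X)=F_\lambda(Y)+\lambda^s\<w_\lambda,Z\>+r_\lambda,\qquad w_\lambda:=-b\sin(\lambda S)\,\eta+\lambda^{-1}\cos(\lambda S)\,b',
\end{equation}
where
\begin{align*}
b&:=\varphi(Y)\big\{\theta(\nabla S)-\nabla S\cdot(\nabla\theta)(\nabla S)\big\},\\
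b'&:=\theta(\nabla S)(\nabla\varphi)(Y)-{\rm div}\big\{\varphi(Y)(\nabla\theta)(\nabla S)\big\}\,\eta.
\end{align*}
The second derivatives of $\Phi_\lambda$ in $(y,y)$, $(y,\zeta)$ and $(\zeta,\zeta)$ are uniformly $O(\lambda^2)$, $O(\lambda)$ and $O(1)$. Hence
$$\E|r_\lambda|\le C\lambda^{s-1}\sum_{|k|>R}\frac{\lambda^2+|k|^2}{a(k)}\le C'\lambda^{s+1}R^{d-2s}\longrightarrow0.$$
Given $Y$, the term $\lambda^s\<w_\lambda,Z\>$ is centred Gaussian with variance
$$\sigma_\lambda^2:=\sum_{|k|>R}\frac{\lambda^{2s}}{a(k)}|\hat w_\lambda(k)|^2.$$

(b) \emph{Low frequencies.} In this step and the next, we fix a realization $X\in A_\varphi\cap A^\delta$, and constants may depend on it. Since $Y\to X$ in $C^5$, we have $Y\in A^\delta$ for large $\lambda$. Let $c$ be any one of $\varphi(Y)\theta(\nabla S)$, $b$ and $b'$. Then $|\nabla S|>\delta$ on $\supp c$, and in particular
$$b=(1+p)\varphi(Y)|\nabla S|^{-p}.$$
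Moreover, $\|Y\|_{C^j}\le C_jR^{(j-5)^+}$. So the derivatives of order $j$ of $c$ and of $\nabla S$ are $O(R^j)$.

Let $|2\pi k|\le\delta\lambda/2$. The vector field $\zeta:=\pm\nabla S-2\pi k/\lambda$ satisfies $|\zeta|\ge\delta/2$ on $\supp c$, and the operator $(\i\lambda)^{-1}|\zeta|^{-2}\zeta\cdot\nabla$ leaves $\e^{\pm\i\lambda S-2\pi\i k\cdot x}$ unchanged. Integrating by parts $j$ times, we get
\begin{equation}\label{nsp}
\Big|\int_{\T^d}c\,\e^{\pm\i\lambda S-2\pi\i k\cdot x}\,\d x\Big|\le C_j(R/\lambda)^j,\qquad j\ge1,
\end{equation}
uniformly in these $k$. Since $\beta<1$, this is smaller than any power of $\lambda^{-1}$. Consequently $F_\lambda(Y)\to0$, and the modes $|2\pi k|\le\delta\lambda/2$ contribute $o(1)$ to $\sigma_\lambda^2$.

(c) \emph{High frequencies.} Put $S_\infty:=\eta\cdot X$ and $b_\infty:=(1+p)\varphi(X)|\nabla S_\infty|^{-p}$. Consider the finite measures
$$m_\lambda:=\sum_{k\in\Z^d}|\hat w_\lambda(k)|^2\,\delta_{2\pi k/\lambda}$$
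on $\R^d$. The functions $b,b'$ are bounded in $C^1$ uniformly in $\lambda$. For fixed $z\in\R^d$, we have $\lambda S(x+z/\lambda)=\lambda S(x)+z\cdot\nabla S_\infty(x)+o(1)$ uniformly in $x$. So Parseval's identity gives
\begin{align*}
\int\e^{\i z\cdot\zeta}m_\lambda(\d\zeta)&=\int_{\T^d}w_\lambda(x+z/\lambda)\cdot w_\lambda(x)\,\d x\\
&=\frac{|\eta|^2}2\int_{\T^d}b^2\big\{\cos(z\cdot\nabla S_\infty)-\cos(2\lambda S+z\cdot\nabla S_\infty)\big\}\d x+o(1).
\end{align*}
The integral of the second cosine is $O(\lambda^{-1})$ by one integration by parts, and $b\to b_\infty$ uniformly. By L\'evy's continuity theorem, $m_\lambda$ converges weakly to the sum of the images of $\frac14|\eta|^2b_\infty^2\d x$ under $\nabla S_\infty$ and $-\nabla S_\infty$. This limit is carried by $\{|\zeta|\ge\delta\}$, so the convergence extends to the bounded test function $|\zeta|^{-2s}1_{\{|\zeta|>\delta/2\}}$.

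For large $\lambda$, every $k$ with $|2\pi k|>\delta\lambda/2$ satisfies $|k|>R$. Uniformly in these $k$, $(A)$ gives $\lambda^{2s}/a(k)=(\kappa^{-1}+o(1))|2\pi k/\lambda|^{-2s}$. Together with (b), this proves
$$\sigma_\lambda^2\longrightarrow\sigma^2:=\frac{|\eta|^2}{2\kappa}\int_{\T^d}b_\infty^2|\nabla S_\infty|^{-2s}\d x=\frac{(1+p)^2|\eta|^2}{2\kappa}\,\nu^X_{2p+2s,\eta}(\varphi^2).$$

(d) \emph{Conclusion.} By martingale convergence, $\psi_\lambda:=\E[\psi(X)|Y]\to\psi(X)$ in $L^1$. Using \eqref{Tay} and conditioning on $Y$, we obtain
$$\E\big[\psi(X)\e^{\i F_\lambda(X)}\big]=\E\big[\psi_\lambda\,\e^{\i F_\lambda(Y)-\sigma_\lambda^2/2}\big]+o(1)=\E\big[\psi(X)\,\e^{\i F_\lambda(Y)-\sigma_\lambda^2/2}\big]+o(1).$$
By (b), (c) and dominated convergence, this tends to $\E[\psi(X)\e^{-\sigma^2/2}]$.
\end{proof}

To assemble local information into a global isometry, we use the map
$$J_h:=(h,\Delta h,\Delta^2h):\T^d\to\R^{3d}.$$

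\begin{lem}\label{L3} Assume $(A)$. For $G_Q$-a.e.\ $h$, the set $\{\det\partial h\ne0\}$ is dense in $\T^d$, and $J_h$ is an injective $C^1$ immersion.
\end{lem}

\begin{proof}
All Fourier modes of $X\sim G_Q$ have positive variance, and the components of $X$ are independent. Hence linearly independent distributions of order at most $5$, applied to these components, give a non-degenerate Gaussian vector. In particular, $\partial X(x)$ is a.s.\ invertible at each point $x$ of a countable dense set.

We use Bulinskaya's lemma \cite[Proposition 6.11]{AW}: a $C^1$ random field from an open subset of $\R^m$ to $\R^n$, $n>m$, whose one-point distributions have uniformly bounded densities, a.s.\ has no zero. Apply it in countably many charts to
\begin{align*}
(x,x')&\mapsto J_X(x)-J_X(x')\in\R^{3d},&&x\ne x',\\
(x,v)&\mapsto(\partial_vX(x),\partial_v\Delta X(x))\in\R^{2d},&&|v|=1.
\end{align*}
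These fields are $C^1$, with continuous non-degenerate covariances, and their parameter sets have dimensions $2d$ and $2d-1$. So neither has a zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) Let $O:=O_X\cap O_{\bar X}$, which is open and dense. Define $p_0:=0$ and $p_{j+1}:=2p_j+2s$.

(a) We show by induction on $j$ that, for each $\eta\in\mathbb Q^d\setminus\{0\}$,
\begin{equation}\label{ind}
\nu^X_{p_j,\eta}=\nu^{\bar X}_{p_j,\eta}\ \text{ on }O\quad\text{a.s.}
\end{equation}
For $j=0$ this follows from $\Psi(X)=\Psi(\bar X)$. Assume it for $j$, fix $\varphi\in C_c^\infty(\R^d)$, and take $p=p_j$ in Lemma \ref{L2}. On the event $\Omega_\varphi:=\{\supp\varphi\subset O\}$ we have $F_\lambda(X)=F_\lambda(\bar X)$ a.s. For a bounded random variable $\xi$, apply the lemma with $\psi(X)=\E[\xi1_{\Omega_\varphi}|X]$, and again with $\psi(\bar X)=\E[\xi1_{\Omega_\varphi}|\bar X]$. The left sides agree. With $c:=(1+p_j)^2|\eta|^2/(4\kappa)$, it follows that
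$$\E\Big[\xi1_{\Omega_\varphi}\exp\big(-c\,\nu^X_{p_{j+1},\eta}(\varphi^2)\big)\Big]=\E\Big[\xi1_{\Omega_\varphi}\exp\big(-c\,\nu^{\bar X}_{p_{j+1},\eta}(\varphi^2)\big)\Big].$$
As $\xi$ is arbitrary, the two measures a.s.\ give the same integral to $\varphi^2$ on $\Omega_\varphi$. For each ball with rational centre and radius, let $\varphi$ run over a countable, uniformly dense set of smooth functions with compact support in that ball. This gives \eqref{ind} for $j+1$.

From now on, fix a realization for which \eqref{ind} holds for all $j$ and $\eta$, and for which $X$ and $\bar X$ have the properties in Lemma \ref{L3}.

(b) Put $M_h:=\partial h\,(\partial h)^{\mathsf T}$, so that $|\nabla(\eta\cdot h)|^2=\eta\cdot M_h\eta$. Near a regular value $y$, the map $h$ is a finite covering, and $\nu_{p,\eta}^h$ has the continuous density
$$\sum_{x\in h^{-1}(y)}|\det\partial h(x)|^{-1}\big(\eta\cdot M_h(x)\eta\big)^{-p/2}.$$
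By \eqref{ind}, these sums agree for $h=X$ and $h=\bar X$, for all $y\in O$ and $p=p_j$. If $\sum_lc_lt_l^{p_j}=0$ for all $j$, with finitely many distinct $t_l>0$, then all $c_l$ vanish; to see this, divide by the largest power and let $j\to\infty$. Since the coefficients in our two sums are positive, for each $x$ with $X(x)\in O$ we get
$$\prod_{\bar x\in\bar X^{-1}(X(x))}\eta\cdot\big(M_X(x)-M_{\bar X}(\bar x)\big)\eta=0,\qquad\eta\in\mathbb Q^d\setminus\{0\}.$$
The left side is a polynomial in $\eta$, so one factor vanishes identically. Thus
\begin{equation}\label{MM}
X(x)\in O\ \Longrightarrow\ \bar X(\bar x)=X(x)\text{ and }M_{\bar X}(\bar x)=M_X(x)\text{ for some }\bar x.
\end{equation}

(c) Every non-empty open subset of $\T^d$ contains a ball $B$ on which $X$ is a diffeomorphism. As $O$ is open and dense, we can shrink $B$ so that $X(B)\subset O$ and the fibres of $\bar X$ over $X(B)$ are given by finitely many $C^5$ local inverses $g_1,\dots,g_r$. By \eqref{MM}, $B$ is the union of the relatively closed sets $\{M_X=M_{\bar X}\circ g_l\circ X\}$. One of them contains a ball $B'$. On $B'$, the corresponding map $\varsigma:=g_l\circ X$ satisfies $X=\bar X\circ\varsigma$ and $M_X=M_{\bar X}\circ\varsigma$. By the chain rule and the invertibility of $(\partial\bar X)\circ\varsigma$, we have $\partial\varsigma\,(\partial\varsigma)^{\mathsf T}=I$. So $\varsigma$ is a rigid motion on $B'$. It commutes with $\Delta$, whence
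$$J_X=J_{\bar X}\circ\varsigma\quad\text{on }B'.$$

The union of all such balls $B'$ is dense. By compactness, $J_X(\T^d)\subset J_{\bar X}(\T^d)$. Since $J_X$ and $J_{\bar X}$ are $C^1$ embeddings, $\tau:=J_{\bar X}^{-1}\circ J_X$ is an injective $C^1$ map of $\T^d$ into itself. It equals $\varsigma$ on each $B'$, so $\partial\tau$ is orthogonal on a dense set, hence everywhere. The range of $\tau$ is then open and closed. Therefore $\tau$ is an isometry of $\T^d$, and $X=\bar X\circ\tau$.

(2) Let $u$ be bounded and Borel, and put $\bar u:=\int_Ku\circ U\,\d U$. Take $X\sim G_Q$, and let $\bar X$ be a conditionally independent copy of $X$ given $\Psi(X)$. By (1), $\bar u(X)=\bar u(\bar X)$ a.s. So the conditional variance of $\bar u$ given $\Psi$ is zero, and $\bar u$ is a.e.\ a function of $\Psi$. Each $U\in K$ preserves $G_Q$ and $\Psi$, so $G_Q(u|\Psi)=G_Q(\bar u|\Psi)=\bar u$. This extends to $u\in L^2(G_Q)$ by continuity.

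(3) Let $\Pi$ be the orthogonal projection onto the Fourier modes with $|k|=1$. We first prove that
\begin{equation}\label{pos}
G_Q\big(\{h:\Pi h\notin\H_h\}\big)>0.
\end{equation}
Let
$$\omega(t):=\cos2\pi t+\sin4\pi t-\cos6\pi t,\qquad h_*(x):=(\omega(x_1),\dots,\omega(x_d)).$$
At both points $x^+:=0$ and $x^-:=(\frac12,\dots,\frac12)$ we have $h_*=0$ and $\partial h_*=4\pi I$. The first component of $\Pi h_*$ is $\cos2\pi x_1$, which equals $\pm1$ at $x^\pm$. By the inverse function theorem, there are balls $B^\pm$ around $x^\pm$ such that every $h$ in a $C^1$-neighbourhood of $h_*$ has the following properties:
\begin{enumerate}
\item[(i)] $h$ maps each of $B^+$ and $B^-$ diffeomorphically onto a neighbourhood of $0$;
\item[(ii)] the first component of $\Pi h$ is positive on $B^+$ and negative on $B^-$.
\end{enumerate}
If $\Pi h=\phi\circ h$ a.e., then the first component of $\phi$ is both positive and negative Lebesgue-a.e.\ near $0$, which is impossible. So $\Pi h\notin\H_h$ on this neighbourhood. The neighbourhood has positive $G_Q$-measure. Indeed, any finite set of Fourier modes of $X$ has full support, and the remaining modes are independent of these and tend to zero in $C^1$. This proves \eqref{pos}.

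The function $u(h):=\|\Pi h\|^2$ is $K$-invariant, so by (2), $u=f\circ\Psi$ a.e.\ for some $f$. For a non-constant polynomial $\mathsf p$, we have $\mathsf p(f)\in\D(\EE)$ and
$$\nabla(\mathsf p(u))(h)=2\mathsf p'(u(h))\,\Pi h,\qquad\mathsf p'(u)\ne0\ \text{ a.e.}$$
By \eqref{obs} and \eqref{pos}, $\mathsf p(f)\notin\D(\EE^0)$. So $f,f^2,f^3,\dots$ are linearly independent modulo $\D(\EE^0)$.

Finally, $h\mapsto\Pi h$ is not a.e.\ a function of $\Psi$, because translation by $x^-$ changes its sign. Hence $\Psi$ is not injective on any Borel set of full measure. The strict inequalities now follow from Theorem \ref{T1}(3).
\end{proof}

We end by returning to an arbitrary reference measure.

\begin{cor} Let $d\ge1$, and let $\mu_0\in\PP$ be absolutely continuous. Among the covariance operators $Q^{-1}$ satisfying \eqref{q}, those with $\EE=\EE^0$ and those with $\EE\ne\EE^0$ both form dense sets in the trace norm.
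\end{cor}

\begin{proof}
The first set is dense by Theorem \ref{T2}, since $\mathbf e\mapsto Q_{\mathbf e}^{-1}$ is continuous in the trace norm.

For the second, note that $(\R^d,\mu_0)$ and $(\T^d,\d x)$ are isomorphic modulo null sets. Composition with an isomorphism is a unitary map between the two $L^2$-spaces which preserves $\Psi$. So we may work on the torus. Fix $s>d+5$, and let $\Pi_R$ be the projection onto the modes $|k|\le R$. Given $Q$, define $Q_R$ by
$$Q_R^{-1}:=\Pi_RQ^{-1}\Pi_R+(I-\Pi_R)(1-\Delta)^{-s}.$$
Then $Q_R^{-1}\to Q^{-1}$ in the trace norm as $R\to\infty$. The measures $G_{Q_R}$ and $G_{(1-\Delta)^s}$ differ only in a non-degenerate finite-dimensional Gaussian factor, so they are equivalent. Therefore $\|\Pi h\|^2=f(\Psi(h))$ holds $G_{Q_R}$-a.e., and \eqref{pos} holds for $G_{Q_R}$. By \eqref{obs}, $f\in\D(\EE)\setminus\D(\EE^0)$ for the forms built from $Q_R$.
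\end{proof}

\noindent{\bf Remark 5.1.} Under $(A)$, the diffusion of \cite{RWW} and the Markov process $\Psi(X_t)$ have the same invariant measure, and their forms agree on $C_b^1(\PP)$. By Theorem \ref{T3}(3), they nevertheless have different spectra. The exact formulas of Theorem \ref{T3}(2) concern $\Psi(X_t)$; we have not computed the spectrum of $L^0$ in this case. We have also not tried to optimize the condition $s>d+5$.

\begin{thebibliography}{99}
\bibitem{AW} J.-M. Aza\"is, M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.
\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{Bog} V. I. Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., 1998.
\bibitem{DZ} G. Da Prato, J. Zabczyk, \emph{Second Order Partial Differential Equations in Hilbert Spaces}, Cambridge Univ. Press, 2002.
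\bibitem{DS} L. Dello Schiavo, The Dirichlet--Ferguson diffusion on the space of probability measures over a closed Riemannian manifold, Ann. Probab. 50 (2022).
\bibitem{FSS} M. Fornasier, G. Savar\'e, G. E. Sodini, Density of subalgebras of Lipschitz functions in metric Sobolev spaces and applications to Wasserstein Sobolev spaces, arXiv:2209.00974.
\bibitem{GH} D. Geman, J. Horowitz, Occupation densities, Ann. Probab. 8 (1980).
\bibitem{GW} M. Grothaus, S. Wittmann, The Ornstein--Uhlenbeck process on $\mathscr P_2$ with a volatility operator, arXiv:2606.14917.
\bibitem{LPS} M. Lassas, L. P\"aiv\"arinta, E. Saksman, Inverse scattering problem for a two dimensional random potential, Comm. Math. Phys. 279 (2008).
\bibitem{PPPY} R. Pemantle, Y. Peres, J. Pitman, M. Yor, Where did the Brownian particle go?, Electron. J. Probab. 6 (2001), no. 10.
\bibitem{PS} A. Pinzi, G. Savar\'e, Totally convex functions, $L^2$-optimal transport for laws of random measures, and solution to the Monge problem, arXiv:2509.01768.
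\bibitem{RRWW} P. Ren, M. R\"ockner, F.-Y. Wang, S. Wittmann, Stochastic intrinsic gradient flows on the Wasserstein space, arXiv:2506.12755.
\bibitem{RW} P. Ren, F.-Y. Wang, Ornstein--Uhlenbeck type processes on Wasserstein spaces, arXiv:2206.05479.
\bibitem{RWW} P. Ren, F.-Y. Wang, S. Wittmann, Diffusion processes on $p$-Wasserstein space over Banach space, arXiv:2402.15130.
\bibitem{vRS} M.-K. von Renesse, K.-T. Sturm, Entropic measure and Wasserstein diffusion, Ann. Probab. 37 (2009).
\bibitem{St} K.-T. Sturm, Wasserstein diffusion on multidimensional spaces, Ann. Probab. 54 (2026).
\bibitem{WY} J. Warren, M. Yor, The Brownian burglar: conditioning Brownian motion by its local time process, S\'eminaire de Probabilit\'es XXXII, Springer, 1998.
\end{thebibliography}

\end{document}
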